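\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand\labelenumi{(\roman{enumi})}

\newcommand\cx[1]{\mathbf{#1}}
\newcommand\ptime{\cx P}
\newcommand\np{\cx{NP}}
\newcommand\conp{\cx{coNP}}
\newcommand\codp{\cx{coDP}}
\newcommand\tht{\cx{\Theta}^{\cx P}_2}
\newcommand\lam{\cx{\Lambda}}
\newcommand\rg{{\normalfont\textsc{RevGen}}}
\newcommand\gen[1]{\langle#1\rangle}
\newcommand\GG{\mathcal G}
\newcommand\FF{\mathcal F}
\newcommand\M{\mathrm M}
\newcommand\Par{\mathrm{Par}}
\newcommand\Triv{\mathrm{Triv}}
\newcommand\NOT{\mathrm{NOT}}
\newcommand\CNOT{\mathrm{CNOT}}
\newcommand\Tof{\mathrm{Toffoli}}
\newcommand\Fre{\mathrm{Fredkin}}
\newcommand\fii{\varphi}

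\title{On the complexity of the generation problem\\for reversible circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reversible generation problem $\rg$ asks whether a reversible gate $H$
can be built from gates $G_1,\dots,G_r$, using ancilla bits that are restored
at the end. Aaronson, Grier and Schaeffer solved it in linear time for gates
given by truth tables. We determine its complexity for gates given by
circuits: it is complete for $\ptime^{\np[\log\log n+O(1)]}$. Unless the
polynomial hierarchy collapses, this number of queries is optimal up to an
additive constant, and the problem is neither in the Boolean hierarchy nor
hard for $\tht=\ptime^{\np[O(\log n)]}$. Apart from trivial cases, it becomes
$\conp$-complete when the generators are fixed, and $\np$-complete when the
target is fixed.

We also classify the problem for input circuits over every finite gate
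set~$B$. It is in $\ptime$ if $B$ is affine, $\codp$-complete if $B$
generates exactly the conservative gates, and
$\ptime^{\np[\log\log n+O(1)]}$-complete in all other cases.
\end{abstract}

\section{Introduction}

A \emph{reversible gate} is a permutation of the strings of a fixed length.
Such gates are the components of computation without
erasure~\cite{bennett,ft}, and each of them is also a quantum gate. The first
thing one wants to know about a set of gates is what can be built from it.
Aaronson, Grier and Schaeffer~\cite{ags} answered this for gates on bits,
under the usual rules: wires may be permuted freely, and ancillas may be used
as long as they are returned to their initial values. Their list of closed
classes is the reversible counterpart of Post's lattice~\cite{post}. All but
finitely many of its members are classes $\M_k$ of gates that preserve the
Hamming weight modulo~$k$.

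The corresponding decision problem, called $\rg$ in~\cite{ags}, is to tell
whether given gates generate another given gate. For truth tables, the
classification solves it in linear time~\cite{ags}. But a table for a gate on
$w$ wires has $2^w$ rows, and large reversible transformations are normally
specified by circuits. For this representation, hardness is known from special
cases. Jordan~\cite{jordan} showed that equivalence of reversible circuits,
and with it the test for the identity, is $\conp$-complete. Van de Wetering
and Amy~\cite{wa} showed that testing whether a Toffoli circuit is affine is
hard as well. On the other side, the algorithm of~\cite{ags} only needs to
know the weight changes that each gate can cause, and its matrix if it is
affine. These data can be collected by parallel $\np$ queries, which places
the problem in~$\tht$.

For irreversible gates, such an upper bound is tight. Following work of
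B\"ohler and Schnoor~\cite{bs} on fixed clones, Je\v r\'abek~\cite{jer}
proved that membership in a Boolean clone generated by given circuits is
$\tht$-complete. As the lattice of reversible classes is also infinite, one
might expect the same answer for $\rg$. To our knowledge, the exact complexity
of $\rg$ for circuits has not been determined before.

We show that it lies at a lower and rather unusual level: $\rg$ is complete
for polynomial time with $\log\log n+O(1)$ queries to $\np$
(Theorem~\ref{thm:main}). The reason is that the classes $\M_k$ are ordered by
divisibility. An input of length~$n$ can generate $n^{\Omega(1)}$ different
classes, but a chain of such classes has length only $O(\log n)$. For the
upper bound, we find the height of the generated class by binary search,
without ever identifying the class. For the lower bound, we use the scheme of
the reduction in~\cite{jer}: the number of satisfiable formulas in a list
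selects a point on a chain, and two such points are compared. The bound
$\log\log n$ is familiar from work of Chang, Gasarch and
Lund~\cite{cgl,chang} on approximating the size of a largest clique; here it
is the exact complexity of a yes/no question with no approximation parameter.

The main theorem concerns circuits made of NOT, CNOT and Toffoli gates. In the
second part of the paper we allow any fixed finite gate set in their place,
and obtain a complete trichotomy (Theorem~\ref{thm:tri}).

\section{Preliminaries}

\subsection{Reversible gates and classes}

A \emph{gate} of width $w\ge1$ is a permutation of $\{0,1\}^w$. The gates
$\NOT$, $\CNOT$ and $\Tof$ flip their last bit when all the other bits (none,
one and two, respectively) equal~$1$. The gate $\Fre$ has width~$3$, and swaps
its last two bits when the first one is~$1$. We write $G\times H$ for $G$ and
$H$ acting on disjoint wires. A gate is \emph{affine} if it has the form
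$x\mapsto Ax+b$ over~$\mathbb F_2$. The Toffoli and Fredkin gates are not
affine.

Let $B$ be a set of gates. A \emph{$B$-circuit} consists of a list of wires
and a sequence of swaps and gates from~$B$, each applied to distinct wires.
Some wires may be marked as \emph{ancillas}, and given initial values; the
others are \emph{data wires}. The circuit is \emph{valid} if the ancillas end
with their initial values for every input on the data wires. It then computes
a gate on the data wires. An ancilla-free circuit is always valid.

The set of gates computed by valid $B$-circuits is denoted by $\gen B$, and
sets of this form are called \emph{classes}. If we replace the gates of a
valid circuit by valid circuits that compute them, with fresh ancillas, the
result is valid. Hence $\gen B$ is the least class that includes~$B$. The
smallest class, $\Triv$, consists of the permutations of wires.

Let $|x|$ be the Hamming weight of~$x$. For a gate $G$ and a set of
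gates~$\GG$, put
\[
\delta_G(x)=|G(x)|-|x|,\qquad
d(\GG)=\gcd\{\delta_G(x):G\in\GG,\ x\text{ an input of }G\}\ge0 .
\]
We abbreviate $d(\{G\})$ by $d(G)$. Every integer divides~$0$, while $0$
divides only itself; thus $d(\GG)=0$ means that no gate in $\GG$ changes the
weight. For $k\ge0$, define
\[
\M_k=\{G:k\mid d(G)\},\qquad
\Par=\{G:\delta_G\text{ is constant modulo }2\}.
\]
In particular, $\M_1$ is the set of all gates, and $\M_0$ is the set of
\emph{conservative} gates. We use the classification theorem in the following
form.

\begin{Fact}[Aaronson, Grier and Schaeffer~\cite{ags}]\label{fact:ags}
\leavevmode
\begin{enumerate}
\item The classes that contain a non-affine gate are exactly $\Par$ and $\M_k$
for $k\ge0$.
\item There are finitely many other classes. Each consists of all affine gates
$G(x)=Ax+b$ that satisfy a fixed selection of the following conditions: $A$ is
a permutation matrix; $A^TA=I$; $b=0$; $|b|$ is even; the map $x\mapsto Ax$ is
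in $\M_2$; this map is in $\M_4$; $G\in\M_2$; $G\in\M_4$.
\end{enumerate}
\end{Fact}

We call the classes in (ii) \emph{affine}, and denote by $\FF$ the finite
family consisting of the affine classes and~$\Par$.

\begin{Lem}\label{lem:class}
Suppose that $\GG$ contains a non-affine gate. If $d(\GG)\ne1$ or
$\GG\nsubseteq\Par$, then $\gen\GG=\M_{d(\GG)}$.
\end{Lem}
\begin{proof}
Put $d=d(\GG)$. Since $\M_d$ is a class that includes $\GG$, we have
$\gen\GG\subseteq\M_d$. Moreover $\gen\GG\ne\Par$: this is clear if
$\GG\nsubseteq\Par$, and if $d\ne1$, then $\NOT\in\Par\smallsetminus\M_d$.
Therefore $\gen\GG=\M_k$ for some~$k$. Now $\GG\subseteq\M_k$ gives $k\mid d$,
whence $\M_d\subseteq\M_k$.
\end{proof}

For instance, $\gen\Tof=\M_1$ and $\gen\Fre=\M_0$.

\subsection{Computational complexity}

Completeness refers to polynomial-time many-one reductions, and logarithms are
binary. We write $\ptime^{\np[q]}$ for polynomial time with at most $q(n)$
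queries to $\textsc{Sat}$ on inputs of length~$n$, and $\ptime^{\|\np[q]}$
when the queries are \emph{parallel}, that is, all formed before any is
answered. The Boolean hierarchy is $\ptime^{\np[O(1)]}$. It includes $\codp$,
the class of unions of an $\np$ language with a $\conp$ language. The class
$\tht=\ptime^{\np[O(\log n)]}$ coincides with polynomial time with
unrestricted parallel queries~\cite{bh,wagner}. We will be concerned with the
intermediate class
\[
\lam=\ptime^{\np[\log\log n+O(1)]}.
\]
It is closed under reductions, as $\log\log n^c=\log\log n+\log c$.

A machine that makes $q$ queries can be simulated with fewer than $2^q$
parallel queries, by asking all those that occur in its decision tree. Hence
\begin{equation}\label{eq:par}
\lam\subseteq\ptime^{\|\np[O(\log n)]}.
\end{equation}
Equality is known to hold~\cite{beigel,wagner}, and it will also follow from
the proof of Theorem~\ref{thm:main}.

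An \emph{NCT circuit} is an ancilla-free circuit over $\{\NOT,\CNOT,\Tof\}$.
In this paper, $\rg$ is the following problem:
\begin{quote}
\textbf{Input:} NCT circuits for a finite set of gates $\GG$ and for a
gate~$H$.

\textbf{Question:} Is $H\in\gen\GG$?
\end{quote}
The description of a circuit lists its wires, so the width of every gate is at
most the length of the input. For a fixed class~$C$, the problem $\rg_C$ asks
whether a given $H$ belongs to~$C$. For a fixed gate~$H$, the problem $\rg^H$
asks whether a given $\GG$ generates~$H$.

\section{The complexity of \textsc{RevGen}}

We prove the upper bounds in Section~\ref{sec:upper}. The two problems with a
fixed side are shown to be hard in Section~\ref{sec:fixed}, and the full
problem in Section~\ref{sec:hard}. Section~\ref{sec:opt} shows that the number
of queries is optimal, and Section~\ref{sec:other} treats other input formats.

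\subsection{Upper bounds}\label{sec:upper}

The classification reduces generation to one divisibility condition and
finitely many membership tests.

\begin{Lem}\label{lem:crit}
We have $H\in\gen\GG$ if and only if both of the following hold:
\begin{enumerate}
\item[\textup{(a)}] $d(\GG)$ divides $d(H)$;
\item[\textup{(b)}] every $C\in\FF$ that includes $\GG$ contains~$H$.
\end{enumerate}
\end{Lem}
\begin{proof}
If $H\in\gen\GG$, then $H$ lies in every class that includes~$\GG$. This gives
(b), and it gives (a) when applied to $\M_{d(\GG)}$. Conversely, assume (a)
and~(b). If $\gen\GG\in\FF$, we are done by~(b). Otherwise $\gen\GG=\M_k$ for
some~$k$. Then $k\mid d(\GG)\mid d(H)$, so $H\in\M_k$.
\end{proof}

\begin{Lem}\label{lem:conp}
Let $C$ be a class. Membership in $C$ of a gate given by a circuit is
in~$\conp$. If $C$ is affine and the gate is known to be affine, it is
in~$\ptime$.
\end{Lem}
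\begin{proof}
The definitions of $\M_k$ and $\Par$ are universal statements about one or two
inputs, so we may assume that $C$ is affine. By evaluating the gate $G$ on the
zero vector and the unit vectors, we find the only $A$ and $b$ for which
$G(x)=Ax+b$ can hold. Whether it holds for all $x$ is a $\conp$ question.

It remains to test the conditions of Fact~\ref{fact:ags}(ii) in polynomial
time, given $A$ and~$b$. Only those involving $\M_2$ and $\M_4$ need an
argument. For bits $x_1,\dots,x_t$ we have
\[
x_1\oplus\dots\oplus x_t\equiv\sum_ix_i-2\sum_{i<j}x_ix_j\pmod4,
\]
since for $s=\sum_ix_i$, the right-hand side is $1-(s-1)^2$. Negation is
$y\mapsto1-y$. Thus, for an affine map $G$, the function $\delta_G$ agrees
modulo~$4$ with a multilinear integer polynomial of degree at most~$2$. Such a
polynomial vanishes modulo $2$ or $4$ on all inputs if it does so on the
inputs of weight at most~$2$, and we can check these.
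\end{proof}

The direct way to test~(a) is to compute $d(\GG)$, but this number has
polynomially many possible values. We will only compute the number of its
prime factors.

\begin{Thm}\label{thm:upper}
\leavevmode
\begin{enumerate}
\item $\rg\in\lam$.
\item $\rg_C\in\conp$ for every class~$C$.
\item $\rg^H\in\np$ for every gate~$H$.
\end{enumerate}
\end{Thm}
\begin{proof}
(i): Let $n$ be the length of the input, and $\ell=\lfloor\log n\rfloor+1$.
For $1\le e\le n$, let $h(e)$ be the number of prime factors of~$e$, counted
with multiplicity; then $h(e)<\ell$. Put $h(0)=\ell$. For $e,e'\in\{0,\dots,n\}$,
\begin{equation}\label{eq:height}
e'\mid e\text{ and }e'\ne e\implies h(e')<h(e).
\end{equation}

Let $\GG'$ be $\GG$ or $\GG\cup\{H\}$. As $|\delta_G(x)|\le n$, we have
$0\le d(\GG')\le n$. We claim that for $0\le j<\ell$, the inequality
$h(d(\GG'))\le j$ is an $\np$ property. A certificate is a list of at most
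$2n+1$ pairs $(G,x)$ with $G\in\GG'$, such that the gcd $e$ of the numbers
$\delta_G(x)$ satisfies $h(e)\le j$. It can be checked in polynomial time by
trial division, as $e\le n$. If there is a certificate, then $d(\GG')\mid e$,
and the inequality follows from~\eqref{eq:height}. If the inequality holds, we
get a certificate by listing one pair for each value taken by $\delta_G(x)$.

Binary search now finds $j=h(d(\GG))$ with $\lceil\log(\ell+1)\rceil$ queries.
The number $d(\GG\cup\{H\})=\gcd(d(\GG),d(H))$ divides $d(\GG)$, and equals it
exactly when condition (a) of Lemma~\ref{lem:crit} holds. By
\eqref{eq:height}, (a) therefore fails if and only if
$h(d(\GG\cup\{H\}))\le j-1$. This takes at most one more query. Finally, (b)
takes $2|\FF|$ queries by Lemma~\ref{lem:conp}. The total is
$\log\log n+O(1)$.

(ii) is contained in Lemma~\ref{lem:conp}.

(iii): If $d(H)=0$, then (a) is always true. Otherwise it is certified by a
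list of pairs as above whose gcd divides $d(H)$. Condition (b) says that
$\GG\nsubseteq C$ for each of the finitely many $C\in\FF$ that omit~$H$, which
is in $\np$ by Lemma~\ref{lem:conp}.
\end{proof}

\subsection{Hardness with one side fixed}\label{sec:fixed}

The class generated by an NCT circuit depends on its behaviour on all inputs,
so our reductions cannot assume that any wire holds a known constant. We
evaluate formulas by the method of Ben-Or and Cleve~\cite{bc}, a variant of
Barrington's construction~\cite{bar}. The latter was used for a similar
purpose by Jordan~\cite{jordan}.

\begin{Lem}\label{lem:dirty}
Given a CNF $\psi(y)$, we can construct in polynomial time an NCT circuit for
the gate $(y,t,u,v)\mapsto(y,t\oplus\psi(y),u,v)$, where $t,u,v$ are single
bits.
\end{Lem}
\begin{proof}
Let $\theta(y)$ be a formula over $\{\land,\neg\}$ of depth~$D$, and let
$p,q,r$ be the wires $t,u,v$ in any order. We construct, by induction
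on~$\theta$, a circuit with at most $4^D$ gates that adds $q\,\theta(y)$ to
$p$ and changes nothing else.

For a variable, this is a Toffoli gate. For $\neg\theta$, follow the circuit
for $\theta$ by a CNOT that adds $q$ to~$p$. For $\theta_1\land\theta_2$, add
$q\theta_1$ to~$r$, add $r\theta_2$ to~$p$, and then repeat both steps. The
wire $r$ is restored, and $p$ receives
$(r\oplus q\theta_1)\theta_2\oplus r\theta_2=q\theta_1\theta_2$.

A CNF can be written as such a formula of logarithmic depth. To add $\psi$
itself to~$t$, add $u\psi$ to~$t$, negate~$u$, and then repeat both steps.
\end{proof}

The spare wires $u,v$ affect neither the values of $\delta$ nor the class
generated by a gate, and we omit them from now on.

\begin{Thm}\label{thm:fixed}
\leavevmode
\begin{enumerate}
\item $\rg_C$ is $\conp$-complete for every class $C\ne\M_1$.
\item $\rg^H$ is $\np$-complete for every gate $H\notin\Triv$.
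\end{enumerate}
In the excluded cases, the answer is always yes.
\end{Thm}
\begin{proof}
The upper bounds are in Theorem~\ref{thm:upper}. Given a CNF $\fii(y)$, use
Lemma~\ref{lem:dirty} to build the gate $T_\fii$ on $(y,p,q,t)$ that adds
$\fii(y)\land p\land q$ to~$t$. If $\fii$ is unsatisfiable, $T_\fii$ is the
identity, and $\gen{T_\fii}=\Triv$. Otherwise we obtain the Toffoli gate by
making $y$ into ancillas that hold a satisfying assignment, and
$\gen{T_\fii}=\M_1$. Consequently, $T_\fii\in C$ if and only if $\fii$ is
unsatisfiable, and $H\in\gen{T_\fii}$ if and only if $\fii$ is satisfiable.
\end{proof}

\subsection{Hardness of \textsc{RevGen}}\label{sec:hard}

We first bring a computation with parallel queries into a form in which two
counts are compared. The argument is standard~\cite{bh,wagner}; we include it
because we need to keep track of the number of formulas.

\begin{Lem}\label{lem:normal}
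Fix a polynomial-time machine with parallel queries to \textup{\textsc{Sat}}.
Given an input on which it makes $q$ queries, we can compute in polynomial
time CNFs $\alpha_1,\dots,\alpha_m$ and $\beta_1,\dots,\beta_m$, where
$m=q+1$, with the following property. For some $a\in\{1,\dots,m\}$,
\[
\alpha_i\text{ is satisfiable}\iff i\le a,\qquad
\beta_i\text{ is satisfiable}\iff i\le b,
\]
where $b=a$ if the machine accepts, and $b=a-1$ if it rejects.
\end{Lem}
\begin{proof}
By the Cook--Levin theorem, we can express the following $\np$ statements as
satisfiability of CNFs. Let $\alpha_i$ say that at least $i-1$ of the queries
are satisfiable. Let $\beta_i$ say that either at least $i$ of them are
satisfiable, or there is a set of exactly $i-1$ satisfiable queries such that
the machine accepts when it is told ``yes'' for these and ``no'' for the rest.

Let $t$ be the number of satisfiable queries, and $a=t+1$. Then $\alpha_i$ is
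satisfiable just for $i\le a$. The formula $\beta_i$ is satisfiable for $i<a$
and unsatisfiable for $i>a$. For $i=a$, the only possible set is that of all
satisfiable queries, so $\beta_a$ is satisfiable exactly when the machine
accepts.
\end{proof}

Next we turn a count into a modulus. For $K\ge2$ and a CNF $\fii(y)$, define a
gate on $(y,z)$, where $z\in\{0,1\}^K$, by
\[
F_{K,\fii}(y,z)=
\begin{cases}
(y,\bar z)&\text{if $\fii(y)=1$ and $z\in\{0^K,1^K\}$,}\\
(y,z)&\text{otherwise.}
\end{cases}
\]
Here $\bar z$ is the bitwise complement. We write $F_K$ for the same gate
without $y$ and without the condition $\fii(y)=1$; this is the gate $C_K$
of~\cite{ags}.

\begin{Lem}\label{lem:chain}
Let $k\ge2$, and let $\vec\fii=(\fii_1,\dots,\fii_m)$ be CNFs. Put
\[
G_{\vec\fii}=\Fre\times F_{k2^m}\times
F_{k2^{m-1},\fii_1}\times F_{k2^{m-2},\fii_2}\times\dots\times F_{k,\fii_m}.
\]
\begin{enumerate}
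\item If $0\le s\le m$ and $\fii_i$ is satisfiable exactly for $i\le s$, then
$d(G_{\vec\fii})=k2^{m-s}$ and $\gen{G_{\vec\fii}}=\M_{k2^{m-s}}$.
\item An NCT circuit for $G_{\vec\fii}$ can be constructed in time polynomial
in $k2^m$ and the size of~$\vec\fii$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): The weight changes of $F_{K,\fii}$ are $0$ and $\pm K$ if $\fii$ is
satisfiable, and only $0$ otherwise. Those of $F_K$ are $0$ and $\pm K$, and
$\Fre$ is conservative. A weight change of the product is a sum of weight
changes of the factors, chosen independently. Since every factor admits the
change~$0$, every weight change of a single factor is also one of the product.
Hence
\[
d(G_{\vec\fii})=\gcd(k2^m,k2^{m-1},\dots,k2^{m-s})=k2^{m-s}\ne1.
\]
The product is not affine because $\Fre$ is not, so Lemma~\ref{lem:class}
applies.

(ii): To compute $F_{K,\fii}$, first add $z_1$ to each of $z_2,\dots,z_K$ by
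CNOT gates. These $K-1$ wires now all hold $0$ if and only if the original $z$
was constant. Add $\fii(y)\land\neg z_2\land\dots\land\neg z_K$ to $z_1$ by
Lemma~\ref{lem:dirty}, and repeat the CNOT gates. If $z_1$ was flipped, the
net effect is to complement~$z$; otherwise nothing changes. The gate $F_K$ is
obtained by dropping $\fii$, and $\Fre$ is a Toffoli gate between two CNOT
gates.
\end{proof}

The size of $G_{\vec\fii}$ is exponential in~$m$, so a reduction can afford
logarithmically many formulas. This is just the number that $\lam$ requires.

\begin{Thm}\label{thm:main}
$\rg$ is complete for $\lam=\ptime^{\np[\log\log n+O(1)]}$. It remains so when
$\GG$ consists of a single gate.
\end{Thm}
\begin{proof}
Membership is Theorem~\ref{thm:upper}(i). By \eqref{eq:par}, it suffices to
reduce every language $L\in\ptime^{\|\np[O(\log n)]}$ to $\rg$.

Given an input $x$ of length~$n$, compute $\vec\alpha$ and $\vec\beta$ as in
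Lemma~\ref{lem:normal}, with $m=O(\log n)$. Take $k=2$, and output circuits
for $\GG=\{G_{\vec\beta}\}$ and $H=G_{\vec\alpha}$. By
Lemma~\ref{lem:chain}(ii), this takes time polynomial in~$n$. By
Lemma~\ref{lem:chain}(i), we have $\gen\GG=\M_{k2^{m-b}}$ and
$d(H)=k2^{m-a}$. Therefore
\[
H\in\gen\GG\iff k2^{m-b}\mid k2^{m-a}\iff a\le b\iff x\in L.\qedhere
\]
\end{proof}

\subsection{Optimality of the number of queries}\label{sec:opt}

To place $\rg$ strictly between the Boolean hierarchy and $\tht$, we use
Kadin's hard/easy argument~\cite{kadin}. It was extended to growing numbers of
queries by Wagner~\cite{wagner88}; see also Chang~\cite{chang}. We give a
proof of the version that we need. For a tuple of CNFs, let
$\mu(\fii_1,\dots,\fii_m)$ be the largest $i$ such that $\fii_i$ is
satisfiable, or $0$ if there is none.

\begin{Lem}\label{lem:kadin}
Let $m(s)$ be $s$ or $\lceil\log s\rceil$. Suppose that, given $s$ and a tuple
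of $m(s)$ CNFs of size at most~$s$, we can compute the parity of $\mu$ in time
$s^{O(1)}$ with $o(m(s))$ parallel queries. Then
$\conp\subseteq\np/\mathrm{poly}$.
\end{Lem}
\begin{proof}
Apply Lemma~\ref{lem:normal} to the machine that accepts when $\mu$ is even.
The tuple $(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)$ has $\mu=a+b$, which is
even exactly when the machine accepts. Its length is $o(m(s))$. Thus, for all
large $s$ and $m=m(s)$, we have a polynomial-time map $R$ from $m$-tuples of
CNFs of size at most $s$ to tuples of fewer than $m$ CNFs, and $R$ preserves
the parity of~$\mu$.

Below, all arguments of $R$ have size at most~$s$. Call a tuple
$\vec\eta=(\eta_{i+1},\dots,\eta_m)$ of unsatisfiable CNFs \emph{$i$-hard} if
\[
\mu\bigl(R(\fii_1,\dots,\fii_i,\vec\eta)\bigr)<i
\quad\text{for all }\fii_1,\dots,\fii_i.
\]
The empty tuple is $m$-hard, and no tuple is $0$-hard. Choose the least $i$
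for which there is an $i$-hard tuple~$\vec\eta$; then $i\ge1$. We claim that a
CNF $\fii$ of size at most $s$ is unsatisfiable if and only if
\begin{equation}\label{eq:easy}
\mu\bigl(R(\fii_1,\dots,\fii_{i-1},\fii,\vec\eta)\bigr)\ge i-1
\quad\text{for some }\fii_1,\dots,\fii_{i-1}.
\end{equation}
If $\fii$ is satisfiable, every argument of $R$ in \eqref{eq:easy} has
$\mu=i$. The value of $\mu$ on its image has the parity of~$i$ and is less
than~$i$, so it is at most $i-2$, and \eqref{eq:easy} fails. If $\fii$ is
unsatisfiable and \eqref{eq:easy} fails, then $(\fii,\vec\eta)$ is
$(i-1)$-hard, contrary to the choice of~$i$. This proves the claim. With
$(i,\vec\eta)$ as advice, \eqref{eq:easy} is an $\np$ condition.
\end{proof}

\begin{Cor}\label{cor:opt}
Each of the following implies that the polynomial hierarchy collapses:
\begin{enumerate}
\item $\rg$ is decidable in polynomial time with $o(\log n)$ parallel queries;
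\item $\rg$ is decidable in polynomial time with $\log\log n-\omega(1)$
queries, which includes the case that it lies in the Boolean hierarchy;
\item $\rg$ is $\tht$-hard.
\end{enumerate}
\end{Cor}
\begin{proof}
By Yap's theorem~\cite{yap}, it is enough to derive
$\conp\subseteq\np/\mathrm{poly}$. We encode the tuples of
Lemma~\ref{lem:kadin} together with $s$ in unary.

(i): For $m(s)=\lceil\log s\rceil$, the parity of $\mu$ is computable with
$O(\log n)$ parallel queries. By the proof of Theorem~\ref{thm:main}, it
reduces to instances of $\rg$ of length $s^{O(1)}$. These can be decided with
$o(\log s)$ parallel queries, so Lemma~\ref{lem:kadin} applies.

(ii) implies (i), by the simulation used for~\eqref{eq:par}.

(iii): For $m(s)=s$, the parity of $\mu$ is in $\tht$, hence it reduces
to~$\rg$. By Theorem~\ref{thm:upper} and~\eqref{eq:par}, it is then computable
with $O(\log s)$ parallel queries, and Lemma~\ref{lem:kadin} applies again.
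\end{proof}

\subsection{Other input formats}\label{sec:other}

The algorithms of Section~\ref{sec:upper} use a circuit only to evaluate its
gate in polynomial time. They work just as well for valid circuits with
ancillas, and for ordinary Boolean circuits with $w$ inputs and $w$ outputs
that compute a permutation. NCT circuits are a special case of the first
format, and they are easily converted to the second. So
Theorems~\ref{thm:fixed} and~\ref{thm:main} hold for both formats, under the
promise that the input describes gates.

For the full problem, the promise can be dropped. Validity and injectivity are
$\conp$ properties, so one more query suffices to reject improper inputs. The
problem is therefore still $\lam$-complete.

\section{Restricted input bases}

Suppose that the input circuits are written with gates from a fixed finite
set~$B$. The gates they compute then lie in $\gen B$, which may make the
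problem easier. Let $B$-$\rg$ be the following promise problem:
\begin{quote}
\textbf{Input:} Valid $B$-circuits for a finite set of gates $\GG$ and for a
gate~$H$.

\textbf{Question:} Is $H\in\gen\GG$?
\end{quote}
Ancillas are allowed here, so that every gate in $\gen B$ has a description.
As usual, the problem belongs to a complexity class if some language in the
class agrees with it on all valid inputs, and reductions to it must produce
valid inputs. By Section~\ref{sec:other}, $B$-$\rg$ is always in~$\lam$.

Our reductions will use the Fredkin gate to evaluate formulas, in the manner
of Bennett~\cite{bennett} and Fredkin and Toffoli~\cite{ft}. For a Boolean
formula $\theta(x)$, let $S_\theta$ be the gate on $(x,p,q)$ that swaps the
bits $p$ and $q$ if $\theta(x)=1$, and does nothing otherwise.

\begin{Lem}\label{lem:swap}
If $B$ contains a non-affine gate, then a valid $B$-circuit for $S_\theta$ can
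be constructed from $\theta$ in polynomial time.
\end{Lem}
\begin{proof}
The Fredkin gate maps $(x,1,0)$ to $(x,\neg x,x)$, and $(x,y,0)$ to
$(x,\neg x\land y,x\land y)$. With fresh ancillas, it can thus copy, negate
and form conjunctions. This gives a sequence $E$ of Fredkin gates, acting on
$x$ and ancillas, that leaves $\theta(x)$ on some wire. Apply~$E$, use that
wire to control a Fredkin gate on $p,q$, and apply $E$ in reverse. The result
is a valid circuit for~$S_\theta$.

By Fact~\ref{fact:ags}(i), $\gen B$ includes $\M_0$, which contains $\Fre$. So
we can replace each Fredkin gate by a fixed valid $B$-circuit.
\end{proof}

\subsection{Bases with finitely many subclasses}

\begin{Lem}\label{lem:affine}
If all gates in $B$ are affine, then $B$-$\rg\in\ptime$.
\end{Lem}
\begin{proof}
All input gates are affine, and $\gen\GG$ is an affine class. Hence
$H\in\gen\GG$ if and only if $H$ belongs to every affine class that
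includes~$\GG$. There are finitely many such classes, and
Lemma~\ref{lem:conp} gives a polynomial-time test for each.
\end{proof}

\begin{Lem}\label{lem:cons}
If $\gen B=\M_0$, then $B$-$\rg$ is $\codp$-complete.
\end{Lem}
\begin{proof}
If $x\mapsto Ax+b$ is a conservative gate, then $b=0$ and every column of the
invertible matrix $A$ has weight~$1$, so the gate is in $\Triv$. Thus a set of
conservative gates either is included in $\Triv$, or contains a non-affine
gate, in which case it generates $\M_0$ by Lemma~\ref{lem:class}. On valid
inputs, it follows that
\[
H\in\gen\GG\iff\GG\nsubseteq\Triv\text{ or }H\in\Triv.
\]
This is a $\codp$ condition by Lemma~\ref{lem:conp}.

For hardness, let $\fii$ be a CNF and $c$ a new variable. The gate
$S_{\fii\land c}$ is the identity if $\fii$ is unsatisfiable. Otherwise it
restricts to a Fredkin gate, so it is not in $\Triv$. Hence
$S_{\psi\land c}\in\gen{S_{\fii\land c}}$ if and only if $\fii$ is satisfiable
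or $\psi$ is unsatisfiable. The set of pairs $(\fii,\psi)$ with this property
is $\codp$-complete, and Lemma~\ref{lem:swap} supplies the circuits.
\end{proof}

\subsection{The remaining bases}

\begin{Lem}\label{lem:rest}
If $\gen B\supseteq\M_k$ for some $k\ge2$, then $B$-$\rg$ is $\lam$-complete.
\end{Lem}
\begin{proof}
The proof of Theorem~\ref{thm:main} works for any fixed $k\ge2$, provided that
we can construct valid $B$-circuits for the factors of $G_{\vec\fii}$ in
polynomial time. The Fredkin gate has a fixed $B$-circuit. The other factors
are $F_{K,\fii}$ and $F_K$ with $k\mid K$. We treat the former; the latter is
obtained by dropping~$\fii$.

Let $U$ be the gate on $(c,u)$, $u\in\{0,1\}^k$, that applies $F_k$ to $u$ if
$c=1$, and does nothing if $c=0$. Since $U\in\M_k$, it has a fixed valid
$B$-circuit. Let $\theta(y,z)$ be a formula stating that $\fii(y)=1$ and
$z\in\{0^K,1^K\}$. Take two ancillas $(p,q)$ with initial values $(0,1)$, and
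proceed in three steps.
\begin{enumerate}
\item Apply $S_\theta$ to $(y,z,p,q)$, using Lemma~\ref{lem:swap}. Now
$p=\theta(y,z)$.
\item Split $z$ into $K/k$ blocks of length~$k$, and apply $U$ to each block,
with $p$ as the control.
\item Apply $S_\theta$ again.
\end{enumerate}
If $\theta(y,z)=0$, none of the steps has any effect. If $\theta(y,z)=1$, all
blocks are constant, so the second step complements~$z$. The value of $\theta$
is then still~$1$, and the third step restores $(p,q)$. The circuit is
therefore valid, and it computes $F_{K,\fii}$.
\end{proof}

\begin{Thm}\label{thm:tri}
Let $B$ be a finite set of gates.
\begin{enumerate}
\item If all gates in $B$ are affine, then $B$-$\rg$ is in $\ptime$.
\item If $\gen B$ is the class of conservative gates, then $B$-$\rg$ is
$\codp$-complete.
\item Otherwise, $B$-$\rg$ is $\ptime^{\np[\log\log n+O(1)]}$-complete.
\end{enumerate}
\end{Thm}
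\begin{proof}
The first two cases are Lemmas \ref{lem:affine} and~\ref{lem:cons}. In the
third case, Fact~\ref{fact:ags} shows that $\gen B$ is $\Par$, $\M_1$, or
$\M_k$ with $k\ge2$. Both $\Par$ and $\M_1$ include $\M_2$, so
Lemma~\ref{lem:rest} applies.
\end{proof}

\begin{Rem}
Suppose that invalid circuits are to be rejected rather than excluded by a
promise. Case (iii) is unchanged, by Section~\ref{sec:other}. So is case~(i),
since the final values of the ancillas are affine functions of the data, and
validity can be checked in polynomial time. In case~(ii), the problem becomes
complete for the intersections of a $\conp$ language with a $\codp$ language.
Membership is clear. For hardness, take a third CNF~$\chi$ and add to $\GG$
the circuit for $S_\chi$, with $(p,q)$ declared to be ancillas $(0,1)$. This
circuit is valid exactly when $\chi$ is unsatisfiable, and it then computes
the identity.
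\end{Rem}

\section{Conclusion}

For gates given by circuits, reversible generation is complete for
$\ptime^{\np[\log\log n+O(1)]}$. Unless the polynomial hierarchy collapses, it
is therefore harder than every problem in the Boolean hierarchy, and easier
than its irreversible analogue, Boolean clone membership. The same complexity
occurs over every basis that generates a class with infinitely many
subclasses. It is governed by the length of the chains of classes that a short
input can reach, rather than by the number of such classes.

Two questions remain. Theorem~\ref{thm:tri} allows ancillas in the input
circuits, whereas our ancilla-free construction is specific to the NCT basis;
we do not know whether the same trichotomy holds for ancilla-free circuits
over every~$B$. Also, our upper bound rests on the classification of gates on
bits, and the present paper does not determine the complexity of generation
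over larger alphabets.

\end{document}
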